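\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\wsym}{\rightharpoonup_{\mathrm{sym}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

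\title[The Airy--Strichartz compactness threshold]{A short proof of the compactness threshold for the Airy--Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Sabin proved that the maximizing sequences of the critical Airy--Strichartz inequality are all precompact up to symmetries exactly when its sharp constant exceeds an explicit multiple of the sharp Schr\"odinger constant. We give a short proof of their theorem for every non-endpoint pair of exponents. The main ingredient is a pointwise bound, obtained from the intermediate value theorem, which reduces the refined Airy--Strichartz inequality to Plancherel's identity. We need no Whitney decomposition, almost orthogonality, complex interpolation or profile decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Airy equation $\partial_tv+\partial_x^3v=0$ on the line, with a complex-valued initial datum $u\in L^2(\R)$. Its solution $e^{-t\partial_x^3}u$ gains a fraction of a derivative when measured in space-time norms. To be precise, call $(p,q)$ \emph{admissible} if
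\[
4<p<\infty,\qquad \frac2p+\frac1q=\frac12,
\]
and put
\[
\Psi_p[u](t,x):=|D_x|^{1/p}e^{-t\partial_x^3}u(x)=\frac1{\sqrt{2\pi}}\int_\R|\xi|^{1/p}e^{ix\xi+it\xi^3}\hat u(\xi)\,d\xi,
\]
where $\hat u$ is the unitary Fourier transform. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\|\cdot\|_{p,q}$ for that of $L^p_tL^q_x(\R\times\R)$. Kenig, Ponce and Vega \cite[Thm.~2.1]{KPV91} showed that for every admissible pair
\begin{equation}\label{eq:A}
\cA_p:=\sup_{\|u\|=1}\|\Psi_p[u]\|_{p,q}^p<\infty .
\end{equation}
For the same pairs, the Strichartz inequality for the Schr\"odinger equation (see \cite{KT}) says that
\begin{equation}\label{eq:S}
\cS_p:=\sup_{\|u\|=1}\|e^{-3it\partial_x^2}u\|_{p,q}^p<\infty .
\end{equation}

The operators
\[
[g_{t_0,x_0,\lambda}u](x):=\lambda^{1/2}(e^{-t_0\partial_x^3}u)(\lambda x+x_0),\qquad t_0,x_0\in\R,\quad\lambda>0,
\]
form a non-compact group $G$ and preserve both $\|u\|$ and $\|\Psi_p[u]\|_{p,q}$. Like $\Psi_p$, they commute with complex conjugation. Compactness in problem \eqref{eq:A} has to be understood modulo this group.

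\begin{definition}
We call $(u_n)\subset L^2(\R)$ \emph{maximizing} for $\cA_p$ when $\|u_n\|=1$ and $\|\Psi_p[u_n]\|_{p,q}^p\to\cA_p$. We call it \emph{precompact up to symmetries} when $(g_nu_n)$ is precompact in $L^2(\R)$ for some choice of $g_n\in G$.
\end{definition}

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Frank and Sabin {\cite[Thm.~1]{FS}}]\label{thm:main}
Let $(p,q)$ be admissible and set
\[
a_p:=\left(\frac1{2\pi}\int_0^{2\pi}(1+\cos\theta)^{q/2}\,d\theta\right)^{p/q}
=\frac{2^{p/2}}{\pi^{p/(2q)}}\left(\frac{\Gamma(\frac{q+1}2)}{\Gamma(\frac{q+2}2)}\right)^{p/q}>1 .
\]
The condition
\begin{equation}\label{eq:strict}
\cA_p>a_p\cS_p
\end{equation}
is necessary and sufficient for every maximizing sequence for $\cA_p$ to be precompact up to symmetries. When it holds, the supremum $\cA_p$ is attained.
\end{theorem}

The second expression for $a_p$ is Euler's beta integral, and $a_p>1$ by Jensen's inequality, since $q>2$.

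For the Schr\"odinger problem \eqref{eq:S}, maximizers exist by work of Kunze \cite{Kunze} and Shao \cite{ShaoS}. They are Gaussians when $p=q=6$ \cite{Foschi}, but not when $q>10$ \cite{GNO}. The Airy problem was first studied by Shao \cite{ShaoA}. It has an additional source of non-compactness: two wave packets with frequencies near $\eta$ and $-\eta$ travel at the same speed, and as $\eta\to\infty$ their interference produces the factor $a_p$. Christ and Shao \cite{CS} discovered this effect on the sphere, where Frank, Lieb and Sabin \cite{FLS} then treated it in all dimensions.

For $p=q=6$, odd curves were studied further by Brocchi, Oliveira e Silva and Quilodr\'an \cite{BOQ}. Di, Fan and Yan \cite{DFY} reproved this case of Theorem~\ref{thm:main}, and extended it to higher odd powers, starting from the profile decomposition of \cite{DY}. For the full range of exponents we know only the original proof. Whether \eqref{eq:strict} actually holds is a separate question, which we do not address; see \cite{VFM} for numerical experiments on $\cA_p$.

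The proofs in \cite{FS,DFY} rest on a \emph{refined} inequality, which finds a concentrated piece in any function whose evolution is not small. Such inequalities for the Airy equation go back to \cite{KPV00,ShaoA}, and the form with an $L^\infty_{t,x}$-norm on the right goes back to \cite{Tao,KV}. In \cite{FS} the refined inequality is derived from a Whitney decomposition, bilinear Hausdorff--Young estimates, an almost orthogonality lemma and a summation lemma for dyadic intervals. It is then carried to mixed norms by complex interpolation.

Our main simplification concerns this step. Fix a point $(t,x)$ and cut the integral defining $\Psi_6[u](t,x)$ at a variable frequency $s$. By continuity there is an interval of cuts for which both parts are at least a third of the whole in modulus. If $u$ has no concentrated piece, this interval is long. Hence $|\Psi_6[u]|^6$ is bounded pointwise by the squared product of the two parts, integrated in $s$. Plancherel's identity evaluates the space-time integral of this product, and the integration in $s$ cancels the singularity of the Jacobian. The bilinear identity involved is classical \cite{Fefferman}, and dominating a Fourier extension pointwise by products of its pieces is familiar from the method of Bourgain and Guth \cite{BG}. To our knowledge, the argument with a continuous cut is new.

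There are three further simplifications.
\begin{itemize}
\item We apply Lieb's method of the missing mass \cite{Lieb} once instead of twice, in coordinates centered at a frequency that may or may not tend to infinity. Thus no auxiliary variational problem has to be solved.
\item The inequality $|a+b|\le\max(|a|,|b|)+\min(|a|,|b|)$ takes the place of the mixed-norm Br\'ezis--Lieb lemma \cite{BL}, \cite[App.~A]{FS}.
\item We take limits at fixed time. The lemmas of van der Corput and Riemann--Lebesgue then replace space-time stationary phase and two-scale homogenization.
\end{itemize}
From \cite{FS} we keep the two-bubble trial functions, the approximate operators and their local smoothing, the exponent $\min(p,q)$, and the separation of real and imaginary parts (also found in \cite{BOQ}). Everything we need about them is proved here. Apart from textbook analysis, the only results used without proof are \eqref{eq:A} and \eqref{eq:S}. In particular, we do not use that $\cS_p$ is attained.

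Section~\ref{sec:proof} proves Theorem~\ref{thm:main} from two propositions. The first is the refined inequality, proved in Section~\ref{sec:refined}. The second concerns the approximate operators and is proved in Section~\ref{sec:approx}.

\section{Proof of Theorem \ref{thm:main}: A single missing mass argument}\label{sec:proof}

Fix an admissible pair $(p,q)$ and let $\alpha:=\min(p,q)>2$. For $0<\beta\le\alpha$, the triangle inequality in $L^{p/\beta}_tL^{q/\beta}_x$ gives
\begin{equation}\label{eq:convex}
\Big\|\sup_j|F_j|\Big\|_{p,q}^\beta\le\Big\|\Big(\sum_j|F_j|^\beta\Big)^{1/\beta}\Big\|_{p,q}^\beta\le\sum_j\|F_j\|_{p,q}^\beta .
\end{equation}
Since $|F+H|\le\max(|F|,|H|)+\min(|F|,|H|)$, it follows that
\begin{equation}\label{eq:split}
\|F+H\|_{p,q}\le\left(\|F\|_{p,q}^\alpha+\|H\|_{p,q}^\alpha\right)^{1/\alpha}+\big\|\min(|F|,|H|)\big\|_{p,q}.
\end{equation}

We measure concentration by
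\[
M(u):=\sup_{t,x,I}\ |I|^{-1/2}\left|\int_Ie^{ix\xi+it\xi^3}\hat u(\xi)\,d\xi\right|,
\]
where $t,x\in\R$ and $I$ runs over the bounded intervals of positive length in $[0,\infty)$.

\begin{proposition}\label{prop:refined}
There are $C>0$ and $\kappa\in(0,1)$, depending only on $p$, such that every real-valued $u\in L^2(\R)$ satisfies
\[
\|\Psi_p[u]\|_{p,q}\le C\,M(u)^\kappa\,\|u\|^{1-\kappa}.
\]
\end{proposition}

Next we introduce coordinates centered at a frequency $\eta$. For $1\le\eta\le\infty$ let
\[
T_\eta f(t,x):=\frac1{\sqrt{2\pi}}\int_\R(1+\xi/\eta)_+^{1/p}\,e^{ix\xi+it(3\xi^2+\xi^3/\eta)}f(\xi)\,d\xi ,
\]
so that $T_\infty\hat u=e^{-3it\partial_x^2}u$. If $\eta<\infty$ and $\hat v(\xi)=\one_{\xi>0}f(\xi-\eta)$, then expanding $(\eta+\xi)^3$ gives
\begin{equation}\label{eq:frame}
\eta^{-1/p}\,\Psi_p[v](t/\eta,x-3\eta t)=e^{i(\eta x-2\eta^2t)}\,T_\eta f(t,x).
\end{equation}
The left side has the same $L^p_tL^q_x$-norm as $\Psi_p[v]$. By \eqref{eq:A} and \eqref{eq:S}, the operators $T_\eta$, defined at first on compactly supported $f$, therefore extend to uniformly bounded operators $L^2\to L^p_tL^q_x$. With $\eta<\infty$ and $v$ as above, define the real-valued functions
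\[
E_\eta f:=\sqrt2\,\re v,\qquad R_\eta f:=\sqrt2\,\re\big(e^{i(\eta x-2\eta^2t)}\,T_\eta f\big).
\]

\begin{proposition}\label{prop:approx}
Let $(\eta_n)\subset[1,\infty)$ converge to $\eta\in[1,\infty]$, and let $f\in L^2(\R)$.
\begin{enumerate}
\item[(i)] $T_{\eta_n}f\to T_\eta f$ in $L^p_tL^q_x$.
\item[(ii)] If $\eta=\infty$, then $\|R_{\eta_n}f\|_{p,q}^p\to a_p\|T_\infty f\|_{p,q}^p$.
\item[(iii)] If $r_n\rightharpoonup0$ in $L^2(\R)$, then $T_{\eta_n}r_n\to0$ in $L^2_{\mathrm{loc}}(\R^2)$.
\end{enumerate}
\end{proposition}

We treat a complex-valued datum as a pair of real-valued ones. For $\ff=(f^1,f^2)\in L^2(\R,\C^2)$ we let $T_\eta$ act on each component, and we set
\[
E_\eta\ff:=E_\eta f^1+iE_\eta f^2,\qquad R_\eta\ff:=R_\eta f^1+iR_\eta f^2 .
\]
These maps are real-linear, and $|R_\eta\ff|\le\sqrt2\,|T_\eta\ff|$ pointwise. Since $v$ is orthogonal to $\overline v$, and by \eqref{eq:frame},
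\begin{equation}\label{eq:norms}
\|E_\eta\ff\|=\|\one_{(-\eta,\infty)}\ff\|,\qquad
\|R_\eta\ff\|_{p,q}=\|\Psi_p[E_\eta\ff]\|_{p,q}\le\cA_p^{1/p}\|\ff\| .
\end{equation}
Moreover, for each $\eta\in[1,\infty)$, every $u\in L^2(\R)$ can be written as
\begin{equation}\label{eq:rep}
u=E_\eta\ff,\qquad\ff(\xi):=\sqrt2\,\one_{\xi>-\eta}\,\big(\hat{\re u},\hat{\im u}\big)(\eta+\xi),\qquad\|\ff\|=\|u\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Necessity.} Choose $f_n\in C_c^\infty(\R)$ with $\|f_n\|=1$ and $\|T_\infty f_n\|_{p,q}^p\to\cS_p$. By Proposition~\ref{prop:approx}(ii) we can take $\eta_n$ so large that
\[
\supp f_n\subset\Big[-\frac{\eta_n}{2n},\frac{\eta_n}{2n}\Big],\qquad
\Big|\|R_{\eta_n}f_n\|_{p,q}^p-a_p\|T_\infty f_n\|_{p,q}^p\Big|\le\frac1n .
\]
Then $u_n:=E_{\eta_n}f_n$ satisfies $\|u_n\|=1$ and $\|\Psi_p[u_n]\|_{p,q}^p\to a_p\cS_p$. Hence $\cA_p\ge a_p\cS_p$, and $(u_n)$ is maximizing if \eqref{eq:strict} fails.

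For any $g_n\in G$, the function $\hat{g_nu_n}$ is supported in a set of the form $\{||\xi|-\mu_n|\le\mu_n/(2n)\}$ with $\mu_n>0$. This set meets a given interval $[-L,L]$ only if $\mu_n\le2L$, and then it has measure at most $4L/n$. Testing $\hat{g_nu_n}$ against bounded functions of compact support shows that $g_nu_n\rightharpoonup0$. As $\|g_nu_n\|=1$, the sequence $(u_n)$ is not precompact up to symmetries.

\medskip
\emph{Step 2. Choice of the symmetries.} Now let $(u_n)$ be any maximizing sequence. For large $n$, one of $\re u_n$ and $\im u_n$, call it $w_n$, satisfies $\|\Psi_p[w_n]\|_{p,q}\ge\cA_p^{1/p}/3$. By Proposition~\ref{prop:refined}, $M(w_n)>c$ for some $c>0$ independent of $n$. Pick $t_n,x_n,I_n$ for which the expression defining $M(w_n)$ exceeds $c$. Put $\lambda_n:=1/|I_n|$ and $g_n:=g_{t_n,x_n,\lambda_n}$, and let $\eta_n\ge1$ be the right endpoint of the unit interval $\lambda_nI_n$. A change of variables gives
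\begin{equation}\label{eq:bump}
\left|\int_{\eta_n-1}^{\eta_n}\hat{g_nw_n}\,d\xi\right|=|I_n|^{-1/2}\left|\int_{I_n}e^{ix_n\xi+it_n\xi^3}\hat{w_n}\,d\xi\right|>c .
\end{equation}
Writing $g_nu_n=E_{\eta_n}\ff_n$ as in \eqref{eq:rep}, we have
\begin{equation}\label{eq:fn}
\|\ff_n\|=1,\qquad\left|\int_{-1}^0\ff_n\,d\xi\right|>c,\qquad\|R_{\eta_n}\ff_n\|_{p,q}^p\to\cA_p .
\end{equation}
The $g_n$ are now fixed. We shall show that, under \eqref{eq:strict}, every subsequence of $(g_nu_n)$ has a convergent subsequence.

\medskip
\emph{Step 3. No mass is missing.} Given a subsequence, pass to a further one along which $\eta_n\to\eta\in[1,\infty]$ and $\ff_n\rightharpoonup\ff$. By \eqref{eq:fn}, $m:=\|\ff\|^2\in(0,1]$. The remainders $\rr_n:=\ff_n-\ff$ satisfy $\|\rr_n\|^2\to1-m$, and by Proposition~\ref{prop:approx}(iii) we may assume that $T_{\eta_n}\rr_n\to0$ almost everywhere. We have
\[
\min\big(|R_{\eta_n}\ff|,|R_{\eta_n}\rr_n|\big)\le\sqrt2\,|T_{\eta_n}\ff-T_\eta\ff|+\sqrt2\,\min\big(|T_\eta\ff|,|T_{\eta_n}\rr_n|\big).
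\]
Both terms on the right tend to zero in $L^p_tL^q_x$: the first by Proposition~\ref{prop:approx}(i), the second by dominated convergence in $x$ and then in $t$. Apply \eqref{eq:split} to $R_{\eta_n}\ff_n=R_{\eta_n}\ff+R_{\eta_n}\rr_n$ and bound the two main terms by \eqref{eq:norms}. In the limit we obtain
\[
\cA_p^{1/p}\le\cA_p^{1/p}\left(m^{\alpha/2}+(1-m)^{\alpha/2}\right)^{1/\alpha}.
\]
Since $\alpha>2$ and $m>0$, this forces $m=1$. Thus $\ff_n\to\ff$ in $L^2$.

\medskip
\emph{Step 4. The frequency stays finite.} Suppose that $\eta=\infty$. We have $|R_{\eta_n}\ff|^2=|R_{\eta_n}f^1|^2+|R_{\eta_n}f^2|^2$. So Step 3, inequality \eqref{eq:convex} with $\beta=2$, and Proposition~\ref{prop:approx}(ii) give
\[
\cA_p^{2/p}=\lim_{n\to\infty}\|R_{\eta_n}\ff\|_{p,q}^2\le a_p^{2/p}\left(\|T_\infty f^1\|_{p,q}^2+\|T_\infty f^2\|_{p,q}^2\right)\le(a_p\cS_p)^{2/p}.
\]
Under \eqref{eq:strict} this is impossible, so $\eta<\infty$. Since translations are continuous in $L^2$, we conclude that $g_nu_n=E_{\eta_n}\ff_n\to E_\eta\ff$ in $L^2$. This proves precompactness, and the limit is a maximizer because $\Psi_p$ is continuous.
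\end{proof}

The next two remarks recover the companion statements of \cite{FS}. Neither is needed for Theorem~\ref{thm:main}.

\begin{remark}
By \eqref{eq:convex}, $\|\Psi_p[u]\|_{p,q}^2\le\|\Psi_p[\re u]\|_{p,q}^2+\|\Psi_p[\im u]\|_{p,q}^2$. Restricting \eqref{eq:A} to real-valued functions therefore does not change $\cA_p$. The sequence of Step 1 is real-valued, so Theorem~\ref{thm:main} also holds for the restricted problem.
\end{remark}

\begin{remark}
Write $u_n\wsym0$ if $g_nu_n\rightharpoonup0$ for every choice of $g_n\in G$. Let $\cA_p^*$ be the supremum of $\limsup\|\Psi_p[u_n]\|_{p,q}^p$ over normalized sequences of this kind. By \cite[Thm.~2]{FS}, $\cA_p^*=a_p\cS_p$ and the supremum is attained. Step 1 provides a sequence with the value $a_p\cS_p$, so only the upper bound needs an argument.

Let $(h_k)_{k\ge1}$ be an orthonormal basis of $L^2(\R)$. For bounded sequences, $u_n\wsym0$ is equivalent to $\sup_{g,k}2^{-k}|\langle h_k,gu_n\rangle|\to0$. A diagonal choice thus gives normalized $u_n\wsym0$ with $\|\Psi_p[u_n]\|_{p,q}^p\to\cA_p^*$. Run Steps 2--4 on this sequence. Now \eqref{eq:bump} forces $\eta=\infty$. The support argument of Step 1 and density give $E_{\eta_n}\ff\wsym0$, and hence $E_{\eta_n}\rr_n\wsym0$. So in the limit both main terms in Step 3 obey \eqref{eq:norms} with $\cA_p^*$ in place of $\cA_p$. Again $m=1$, and Step 4 gives $\cA_p^*\le a_p\cS_p$.
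\end{remark}

\section{The refined Airy--Strichartz inequality}\label{sec:refined}

Here we prove Proposition~\ref{prop:refined}. A real-valued $u$ equals $2\re v$ with $\hat v=\one_{(0,\infty)}\hat u$, and then $|\Psi_p[u]|\le2|\Psi_p[v]|$, $M(v)=M(u)$ and $\|v\|\le\|u\|$. So it suffices to prove the inequality for $v$. As $M$ is a seminorm with $M(v)\le\|v\|$, both sides are continuous in $L^2$. We may therefore assume throughout this section that $\hat v$ has compact support in $(0,\infty)$.

Monotone weights can be inserted in the definition of $M$. If $\rho\ge0$ is bounded and monotone on a bounded interval $I\subset[0,\infty)$, then
\begin{equation}\label{eq:weight}
\left|\int_I\rho(\xi)\,e^{ix\xi+it\xi^3}\hat v(\xi)\,d\xi\right|\le\Big(\sup_I\rho\Big)\,|I|^{1/2}M(v).
\end{equation}
Indeed, $\rho=\int_0^{\sup\rho}\one_{\{\rho>y\}}\,dy$, and each set $\{\rho>y\}$ is a subinterval of $I$.

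\subsection{A pointwise inequality}

Let $F:=\Psi_6[v]$ and, for $s\ge0$,
\[
F_{<s}(t,x):=\frac1{\sqrt{2\pi}}\int_0^s\xi^{1/6}e^{ix\xi+it\xi^3}\hat v(\xi)\,d\xi,\qquad F_{>s}:=F-F_{<s}.
\]
These functions are continuous in $(s,t,x)$.

\begin{lemma}\label{lem:pointwise}
At every point $(t,x)\in\R^2$,
\[
\left(\frac{|F|}3\right)^6\le\frac43\,M(v)^2\int_0^\infty|F_{<s}\,F_{>s}|^2\,s^{1/3}\,ds .
\]
\end{lemma}

\begin{proof}
We may assume that $F\ne0$ at the given point. The continuous function $s\mapsto|F_{<s}|$ starts at $0$ and ends at $|F|$. Let $s_2$ be the first point where it equals $\frac23|F|$, and let $s_1$ be the last point before $s_2$ where it equals $\frac13|F|$. On $[s_1,s_2]$ it lies between these two values, so
\[
\left(\frac{|F|}3\right)^4\le|F_{<s}\,F_{>s}|^2\qquad\text{for }s_1\le s\le s_2 .
\]
On the other hand, by \eqref{eq:weight},
\[
\left(\frac{|F|}3\right)^2\le|F_{<s_2}-F_{<s_1}|^2\le M(v)^2s_2^{1/3}(s_2-s_1)\le\frac43\,M(v)^2\int_{s_1}^{s_2}s^{1/3}\,ds ,
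\]
where we used $s_2^{1/3}(s_2-s_1)\le s_2^{4/3}-s_1^{4/3}$. Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{The diagonal case}

\begin{lemma}\label{lem:six}
We have $\|\Psi_6[v]\|_{6,6}^6\le162\,M(v)^2\|v\|^4$.
\end{lemma}

\begin{proof}
We can write
\[
F_{<s}\,F_{>s}=\frac1{2\pi}\iint_{0<\xi<s<\zeta}e^{ix(\xi+\zeta)+it(\xi^3+\zeta^3)}(\xi\zeta)^{1/6}\,\hat v(\xi)\hat v(\zeta)\,d\xi\,d\zeta .
\]
The map $(\xi,\zeta)\mapsto(\xi+\zeta,\xi^3+\zeta^3)$ is injective on $\{0<\xi<\zeta\}$, since its value determines $\xi+\zeta$ and $\xi\zeta$. Its Jacobian is $3(\zeta^2-\xi^2)$. Plancherel's identity in $\R^2$ therefore gives
\[
\iint_{\R^2}|F_{<s}\,F_{>s}|^2\,dx\,dt=\iint_{0<\xi<s<\zeta}\frac{(\xi\zeta)^{1/3}}{3(\zeta^2-\xi^2)}\,|\hat v(\xi)|^2|\hat v(\zeta)|^2\,d\xi\,d\zeta .
\]
Multiply by $s^{1/3}$ and integrate in $s$. Since
\[
(\xi\zeta)^{1/3}\int_\xi^\zeta s^{1/3}\,ds\le\zeta(\zeta-\xi)\le\zeta^2-\xi^2,
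\]
the result is at most $\frac13\iint_{\xi<\zeta}|\hat v(\xi)|^2|\hat v(\zeta)|^2\,d\xi\,d\zeta=\frac16\|v\|^4$. It remains to integrate Lemma~\ref{lem:pointwise} over $\R^2$ and to note that $3^6\cdot\frac43\cdot\frac16=162$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:refined}}

Lemma~\ref{lem:six} settles the case $p=6$. For $p\ne6$ we interpolate by summing a geometric series, a device due to Oru (see \cite{BM}). Choose an admissible pair $(\tilde p,\tilde q)$ and $\theta\in(0,1)$ with
\[
\frac1p=\frac\theta6+\frac{1-\theta}{\tilde p},\qquad\text{and hence}\qquad\frac1q=\frac\theta6+\frac{1-\theta}{\tilde q}.
\]
For $j\in\Z$ and $k\in\{6,\tilde p\}$ let
\[
\hat{v_j}:=\one_{[2^j,2^{j+1})}\hat v,\qquad\sigma_k:=\frac1p-\frac1k,\qquad\hat{v_{j,k}}:=(2^{-j}\xi)^{\sigma_k}\,\hat{v_j},\qquad H_k:=\sup_j|\Psi_k[v_{j,k}]| .
\]
Then $\Psi_p[v_j]=2^{j\sigma_k}\Psi_k[v_{j,k}]$, and so
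\begin{equation}\label{eq:oru}
|\Psi_p[v]|\le\sum_{j\in\Z}\min\big(2^{j\sigma_6}H_6,\,2^{j\sigma_{\tilde p}}H_{\tilde p}\big)\le C\,H_6^\theta\,H_{\tilde p}^{1-\theta}.
\end{equation}
For the second inequality we may assume $H_6,H_{\tilde p}>0$. The exponents $\sigma_k$ are non-zero and satisfy $\theta\sigma_6+(1-\theta)\sigma_{\tilde p}=0$. Hence the two entries of the minimum agree at one real value of $j$, where both equal $H_6^\theta H_{\tilde p}^{1-\theta}$, and the minimum decays geometrically on either side.

The weight $(2^{-j}\xi)^{\sigma_k}$ is monotone and at most $2$ on $[2^j,2^{j+1})$. Thus $\|v_{j,k}\|\le2\|v_j\|$ and, by \eqref{eq:weight}, $M(v_{j,k})\le2M(v)$. Using \eqref{eq:convex} together with Lemma~\ref{lem:six} and with \eqref{eq:A}, respectively, we get
\[
\|H_6\|_{6,6}^6\le C\,M(v)^2\sum_j\|v_j\|^4\le C\,M(v)^2\|v\|^4,\qquad
\|H_{\tilde p}\|_{\tilde p,\tilde q}^2\le C\sum_j\|v_j\|^2=C\|v\|^2 .
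\]
H\"older's inequality applied to \eqref{eq:oru} now proves the proposition with $\kappa=\theta/3$. \qed

\section{The approximate operators}\label{sec:approx}

We prove the three parts of Proposition~\ref{prop:approx} in turn.

\subsection{Strong convergence}

We use van der Corput's lemma in the following form \cite[Ch.~VIII, \S1.2]{Stein}. If $\phi$ is smooth and real with $|\phi''|\ge\lambda>0$ on a compact interval $J$, and $b$ is smooth and supported in $J$, then $|\int e^{i\phi}b|\le C\lambda^{-1/2}\int|b'|$ with an absolute constant $C$.

\begin{proof}[Proof of (i)]
Since the operators are uniformly bounded, we may take $f\in C_c^\infty(\R\setminus\{-\eta\})$. The part of $f$ to the left of $-\eta$ is annihilated by $T_\eta$, and by $T_{\eta_n}$ for large $n$. So we may assume that $f$ is supported in a compact interval $J\subset(-\eta,\infty)$.

For fixed $t$, the Fourier transforms of $T_{\eta_n}f(t,\cdot)$ are supported in $J$ and converge uniformly to that of $T_\eta f(t,\cdot)$. By the Hausdorff--Young inequality, $T_{\eta_n}f(t,\cdot)\to T_\eta f(t,\cdot)$ in $L^q_x$.

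For large $n$ we have $1+\xi/\eta_n\ge c>0$ on $J$. Hence the amplitudes $(1+\xi/\eta_n)^{1/p}f$ are bounded in $C^1(J)$, and the second derivative of the phase, $6t(1+\xi/\eta_n)$, has modulus at least $6c|t|$. Van der Corput's lemma and Plancherel's identity give
\[
\|T_{\eta_n}f(t,\cdot)\|_{L^\infty_x}\le C(1+|t|)^{-1/2},\qquad\|T_{\eta_n}f(t,\cdot)\|_{L^2_x}\le C,
\]
uniformly in $n$. As $1-2/q=4/p$, it follows that $\|T_{\eta_n}f(t,\cdot)\|_{L^q_x}^p\le C(1+|t|)^{-2}$. Dominated convergence in $t$ finishes the proof.
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of (ii)]
By (i), we may replace $T_{\eta_n}f$ by $H:=T_\infty f$ in the definition of $R_{\eta_n}f$. Write $H=|H|e^{i\omega}$ and fix $t$ with $H(t,\cdot)\in L^q_x$. For every continuous $2\pi$-periodic function $W$,
\begin{equation}\label{eq:fejer}
\int_\R|H|^q\,W(\eta_nx-2\eta_n^2t+\omega)\,dx\longrightarrow\left(\frac1{2\pi}\int_0^{2\pi}W\,d\theta\right)\int_\R|H|^q\,dx .
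\end{equation}
This is a version of Fej\'er's lemma. It is trivial for $W=1$. For $W(\theta)=e^{ik\theta}$ with $k\in\Z\setminus\{0\}$, it is the Riemann--Lebesgue lemma for $|H|^qe^{ik\omega}\in L^1_x$, because $e^{-2ik\eta_n^2t}$ is unimodular and independent of $x$. The general case follows by uniform approximation.

Take $W(\theta)=|\sqrt2\cos\theta|^q=(1+\cos2\theta)^{q/2}$, whose mean is $a_p^{q/p}$. The left side of \eqref{eq:fejer} is then $\int|\sqrt2\re(e^{i(\eta_nx-2\eta_n^2t)}H)|^q\,dx$, which is at most $2^{q/2}\int|H|^q\,dx$. We raise \eqref{eq:fejer} to the power $p/q$ and integrate in $t$, using dominated convergence.
\end{proof}

\subsection{Local smoothing and local convergence}

\begin{proof}[Proof of (iii)]
Fix $\Lambda>0$ and split $r_n$ into its restrictions to $[-\Lambda,\Lambda]$, $(\Lambda,\infty)$ and $(-\infty,-\Lambda)$.

The contribution of the first piece at a point $(t,x)$ is the integral of $r_n$ against a function that converges in $L^2_\xi$ and is bounded by $(1+\Lambda)^{1/p}\one_{[-\Lambda,\Lambda]}$. This contribution is uniformly bounded and tends to zero pointwise, so it tends to zero in $L^2_{\mathrm{loc}}(\R^2)$.

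For the other two pieces we use the local smoothing computation of \cite{KPV91}. Let $h\in L^2$ have bounded support and vanish outside one of the two half-lines. The function $\phi(\xi)=3\xi^2+\xi^3/\eta_n$ has derivative $3\xi(2+\xi/\eta_n)$, so it is strictly monotone on $(-\eta_n,0)$ and on $(0,\infty)$. Substituting $\tau=\phi(\xi)$ and applying Plancherel's identity in $t$, we find for every $x$ that
\[
\int_\R|T_{\eta_n}h(t,x)|^2\,dt=\int_{-\eta_n}^\infty\frac{(1+\xi/\eta_n)^{2/p}}{3|\xi|\,(2+\xi/\eta_n)}\,|h(\xi)|^2\,d\xi\le\frac{\|h\|^2}{3\Lambda},
\]
because $y^{2/p}\le1+y$ for $y\ge0$. Therefore
\[
\int_{-L}^L\int_\R|T_{\eta_n}h|^2\,dt\,dx\le\frac{2L}{3\Lambda}\,\|h\|^2 ,
\]
and by density this holds without the assumption of bounded support.

Altogether, $\limsup_n\|T_{\eta_n}r_n\|_{L^2([-L,L]^2)}\le C(L/\Lambda)^{1/2}$ with $C$ independent of $\Lambda$. Letting $\Lambda\to\infty$ completes the proof.
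\end{proof}

\end{document}
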